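\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}

\title{Point impact with arbitrary trajectories:\\ confidence sets of minimal size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a point impact model, a response depends on a trajectory only through its value at one unknown time point. This paper constructs bootstrap confidence sets for that point which are uniformly valid and as small as those of an oracle who knows the conditional law of the response, up to a vanishing fraction of the observations and a vanishing change of level. The conditional law ranges over a nonparametric class. The ranks of the trajectories are arbitrary, so that no rate of convergence or limit distribution need exist. The grid may have $e^{o(n)}$ points, and this range is sharp. For the linear model, the optimal size is shown to be a monotone functional of the variogram. For fractional Brownian trajectories it is given by a quantile of a sojourn time, and it is strictly smaller than the length of the least squares interval for every Hurst exponent. The main tool is a one-sided invariance principle that does not involve the size of the parameter set.
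\end{abstract}

\section{Introduction}\label{intro}

This paper asks how precisely one can locate the time point at which a trajectory $X$ acts on a response $Y$. McKeague and Sen \cite{ms} formulated the problem through the \emph{point impact} model
\begin{equation}\label{ms}
Y=\mu+\beta X(\theta)+\varepsilon ,
\end{equation}
in which $\theta$ is called the sensitive time point. We study both (\ref{ms}) and its nonparametric version, where the conditional law of $Y$ given $X$ is an unknown function of $X(\theta)$. In the application that motivated the model, $X$ is a gene expression profile along a chromosome. A confidence set for $\theta$ is then a list of loci to be followed up, and its cost is the number of loci that it contains.

When $X$ is a fractional Brownian motion (fBm) with Hurst exponent $H$, it was shown in \cite{ms} that the least squares estimator converges at rate $n^{1/(2H)}$, and that the residual bootstrap gives valid intervals without knowledge of $H$. Lindquist and McKeague \cite{lm} treated binary responses with Brownian trajectories. Kneip, Po\ss\ and Sarda \cite{kps} allowed several impact points together with a functional linear term. Po\ss\ et al.\ \cite{poss} obtained superconsistent rates under a nonparametric link, for Gaussian trajectories whose covariance has a power singularity on the diagonal. All of these results rest on a model for the local behavior of $X$, which is hard to check in practice. None of them determines how small a confidence set can be.

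Our main result (Theorem \ref{main}) is that no model for $X$ is needed, either for validity or for optimality. A single procedure, which knows neither the link nor the error law, is asymptotically valid for every array of ranks. Its size is at most that of the best confidence set for an oracle who knows the conditional law of $Y$, knows a small neighborhood containing $\theta$, and sees all but a vanishing fraction of the responses. No constant factor is lost. The link is assumed to be smooth and monotone, but the trajectories may be smooth, fractal or discontinuous, with a roughness that changes with location and with scale. The number $p$ of grid points need only satisfy $\log p=o(n)$, and the conclusion is false beyond this range.

Results of this kind are called adaptive, following Stein \cite{stein}. They were established by Stone \cite{stone} and Bickel \cite{bickel} for locally asymptotically normal models, and by Ritov \cite{ritov} for a change point. The usual method is to identify a limit experiment and to show that estimating the nuisance parameter does not disturb it. In our setting there may be no limit experiment, and the error in the estimated log-likelihood may diverge. We therefore work with inequalities. A slight downweighting of the likelihood produces a drift that dominates the estimation error, one observation at a time and at all scales simultaneously. This yields a finite-sample theorem for arbitrary models with independent observations, whose hypotheses concern only pairs of parameter values.

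The main result is presented in Section \ref{optimal}. The bootstrap procedure and the finite-sample theorem are given in Section \ref{boot}. Section \ref{linear} treats the linear model (\ref{ms}). In Section \ref{rough} we express the optimal size in terms of the variogram and evaluate it for fBm. Section \ref{conclude} contains concluding remarks, and the proofs are collected in Section \ref{proofs}.

\section{Optimal confidence sets for the sensitive time point}\label{optimal}

Let $T$ be a set of $p$ grid points. We condition on the design $\{x_i(t):i\le n,\ t\in T\}$ and suppose that the responses are independent, with
\begin{equation}\label{model}
Y_i\sim w(\cdot\mid x_i(\theta)),\qquad i=1,\dots,n,
\end{equation}
for some $\theta\in T$. The \emph{variogram} of the design is
\[
D(s,t)=\sum_{i=1}^n\{x_i(s)-x_i(t)\}^2 .
\]
Confidence sets may be randomized, and $|C|$ is the number of points in $C$. On a uniform grid in $[0,1]$, the total length of $C$ is $|C|/p$.

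For $N\subset T$, let $r_w(N;\alpha,\delta)$ be the least integer $r$ with the following property. If $w$ is known and each response is deleted independently with probability $\delta$, then some confidence set with at most $r$ points has coverage at least $1-\alpha$ at every $\theta\in N$. This number is nondecreasing in $N$ and $\delta$, and nonincreasing in $\alpha$.

Fix $\alpha\in(0,1)$ and sequences $p=p_n$ and $R_n$ with $R_n/\log^3(np)\to\infty$. Put
\[
N_\theta=\{t\in T:D(\theta,t)\le R_n\}.
\]
We call confidence sets $C_n$ \emph{fully efficient} over a family of models if, for some $\delta_n\to0$ and uniformly over the family,
\begin{equation}\label{eff}
P\{\theta\in C_n\}\ge1-\alpha-o(1),\qquad
P\bigl\{|C_n|\le r_w(N_\theta;\alpha-\delta_n,\delta_n)\bigr\}\to1 .
\end{equation}
This is local minimax optimality with Pitman efficiency one. Indeed, suppose that at every point of $N_\theta$ a competing set has coverage $1-\alpha$, and has at most $r$ points with probability $1-\delta$. Emptying it whenever it is larger shows that $r\ge r_w(N_\theta;\alpha+\delta,0)$, even if it uses $w$.

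A \emph{rank design} is one in which each column $x(t)$ is a permutation of the numbers $(j-\frac12)/n$, $1\le j\le n$. Such a design results from quantile normalization of any trajectories. Let $\mathcal W$ be a class of positive conditional densities $w(y\mid x)$, $0\le x\le1$, with respect to a $\sigma$-finite measure $m$ on a Borel set $\mathcal Y\subset\R^k$. Write $l_w(x,y)=\log w(y\mid x)$, and let dots denote derivatives in $x$. We impose the following conditions, for a constant $K$ and functions $A$ and $g$ that are common to the class.

\begin{itemize}
\item[(A1)] $l_w(\cdot,y)\in C^2[0,1]$, $|\dot l_w|+|\ddot l_w|\le A(y)$, and $\int e^{A(y)^2/K^2}w(y\mid x)\,m(dy)\le2$ for all $x$.
\item[(A2)] Every sequence in $\mathcal W$ has a subsequence $w_j$ for which there is $w\in\mathcal W$ with $l_{w_j}(\cdot,y)\to l_w(\cdot,y)$ in $C^2[0,1]$ for every $y$.
\item[(A3)] $0\le g\le1$, and $x\mapsto\int g(y)w(y\mid x)\,m(dy)$ has derivative at least $1/K$.
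\end{itemize}

\begin{theorem}\label{main}
If \textup{(A1)--(A3)} hold and $\log p=o(n)$, there are confidence sets that are fully efficient over all rank designs, all $\theta\in T$ and all $w\in\mathcal W$.

The conclusion \textup{(\ref{eff})} also holds when the design consists of the ranks of i.i.d.\ trajectories $X_i$, and $Y_i$ has conditional density $w(\cdot\mid F(X_i(\theta)))$, where $F$ is the distribution function of $X(\theta)$. It holds uniformly over all laws of $X$ for which $F$ is continuous.
\end{theorem}

\begin{theorem}\label{sharp}
For every $c>0$ there is a class of two binary regression models, satisfying \textup{(A1)--(A3)}, for which no confidence sets are fully efficient over the rank designs with $\log p\le cn$.
\end{theorem}

\subsection*{Remarks}
\begin{enumerate}
\item For suitable $K$, the conditions cover $Y=h(x)+\varepsilon$, where $h$ ranges over the functions with $h'$ bounded below by a positive constant and with uniform bounds on $h,h',h''$ and on the Lipschitz constant of $h''$. The errors may be normal, logistic or Cauchy, with unknown scale in a compact subset of $(0,\infty)$. Logistic regression with such an $h$ is covered as well.
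\item Condition (A3) identifies $w$. If the direction of the effect is unknown, one adjoins the columns $1-x(t)$ to the design.
\item In the second part of Theorem \ref{main}, the benchmark $r_w$ is still that of model (\ref{model}) for the observed ranks. Ties in the other columns may be broken by any rule that ignores the responses.
\item The set $T$ has no structure. Taking $x_i(t)$ to be the normalized rank of $t^\top Z_i$, with $t$ in a finite set of directions, gives a result for high-dimensional single-index models with arbitrary covariates $Z_i$.
\end{enumerate}

\section{Bootstrap calibration}\label{boot}

This section describes the procedure in a general setting. The set $T$ is finite, and under $\theta\in T$ the $Y_i$ are independent with positive densities $w_{i\theta}$. The statistician has a nonrandom working model $q_{i\theta}$, also positive. The benchmark $r_w$ is defined as before.

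\subsection{Preliminaries}

The set that maximizes posterior probability among sets of $r$ points consists of the $r$ points with highest posterior. We use a smoothed version of it. For $0<\varsigma\le\frac12$, let $\chi(y)=(1+e^{-y/\varsigma})^{-1}$. For $h\in\R^T$ and an integer $1\le r<|T|$, define $c(h)$ and $\varphi(h)$ by
\begin{equation}\label{soft}
\varphi_t(h)=\chi\bigl(h_t-c(h)\bigr),\qquad\sum_{t\in T}\varphi_t(h)=r .
\end{equation}
For $r=|T|$, put $\varphi\equiv1$. Adding a constant to $h$ does not change $\varphi$. A set of exactly $r$ points with inclusion probabilities $\varphi_t$ is obtained by systematic sampling \cite{madow}: place intervals of lengths $\varphi_t$ end to end, and select those hit by a uniformly shifted copy of the integers.

\subsection{Validity and optimality}

Let $d_i(\theta,t)\in[0,K]$ be known numbers with $d_i(\theta,\theta)=0$. In our applications $d_i(\theta,t)=|x_i(t)-x_i(\theta)|$. For fixed $\theta$, we regard $d_i$ and $D=\sum_id_i^2$ as vectors indexed by $t$. Products and inequalities of vectors are read coordinatewise. With $Y_i\sim w_{i\theta}$ and $Y_i^*\sim q_{i\theta}$, put
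\[
\ell_i(t)=\log\frac{w_{it}}{w_{i\theta}}(Y_i),\qquad
\hat\ell_i(t)=\log\frac{q_{it}}{q_{i\theta}}(Y_i),\qquad
\ell_i^*(t)=\log\frac{q_{it}}{q_{i\theta}}(Y_i^*).
\]
Given $0<\delta<\alpha$ and constants $\tau,\lambda>0$, take $\varsigma=\delta/3$ and proceed as follows.
\begin{enumerate}
\item[(i)] Let $B_i$ be independent Bernoulli$(1-\delta)$ variables, and put $\omega_i=B_i+\tau(1-B_i)$.
\item[(ii)] For $a\in\R^T$, define the bootstrap coverage
\[
\pi_\theta^*(a,r)=E\,\varphi_\theta\Bigl(a+\sum_i\omega_i\ell_i^*+\lambda D\Bigr),
\]
where the expectation is over the $Y_i^*$ and the $\omega_i$.
\item[(iii)] Let $\hat r$ be the least $r$ for which some $\hat a$ satisfies $\min_\theta\pi_\theta^*(\hat a,r)\ge1-\alpha$.
\item[(iv)] Report $\hat r$ points, with inclusion probabilities $\varphi(\hat a+S)$, where $S_t=\sum_i\omega_i\log q_{it}(Y_i)$.
\end{enumerate}

Call a random vector $\xi$ \emph{$d$-bounded} if $|\xi|\le Ad$ for a random variable $A$ with $Ee^{A^2/K^2}\le2$. The following conditions are to hold for every $\theta\in T$.
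\begin{itemize}
\item[(B1)] The vectors $\ell_i$, $\hat\ell_i$ and $\ell_i^*$ are $d_i$-bounded, and $E\ell_i\le-d_i^2/K$.
\item[(B2)] Each $Y_i$ can be coupled with $Y_i^*$ so that, for each of the three pairwise differences $\Delta_i$ of $\ell_i,\hat\ell_i,\ell_i^*$,
\[
E\Delta_i^2\le\eta^2d_i^2,\qquad\Bigl|\sum_iE\Delta_i\Bigr|\le\eta(1+D).
\]
\end{itemize}

\begin{theorem}\label{general}
There are $\tau,\lambda,\eta>0$, depending only on $K$ and $\delta$, such that \textup{(B1)} and \textup{(B2)} imply the following, for every $n$ and every $T$.
\begin{enumerate}
\item[\textup{(a)}] For all $\theta$, $a$ and $r$, we have $E_\theta\varphi_\theta(a+S)\ge\pi_\theta^*(a,r)-\delta$. In particular, the reported set has coverage at least $1-\alpha-\delta$ at every $\theta$.
\item[\textup{(b)}] $\hat r\le r_w(T;\alpha-\delta,\delta)$.
\end{enumerate}
At a given $\theta$, part \textup{(a)} requires only the conditions on $\hat\ell_i$, $\ell_i^*$ and their difference at that $\theta$.
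\end{theorem}

\subsection{Discussion}

The second inequality in (B2) is a pairwise form of Stein's orthogonality condition. Individual biases may be of order $\eta d_i$, provided that they cancel to order $\eta(1+D)$. In a rank design they do so because all columns have the same empirical distribution. Since $\eta$ does not depend on $n$ or $T$, the link need only be estimated consistently, at no particular rate.

The proof uses Lindeberg's replacement method for smooth functionals, as in \cite{chatterjee,cck}. Here the replacement errors may have an unbounded sum, and each one is absorbed by a drift rather than added to the others. Deng \cite{deng} used a slight inflation of bootstrap quantiles for a related purpose, namely to weaken dimension conditions for maxima of sums. Tempered likelihoods are a familiar device in Bayesian asymptotics \cite{wh}. Step (iii) is a search for a least favorable prior, as in \cite{ehs}, and the use of a fixed point to obtain pointwise coverage follows M\"uller and Norets \cite{mn}. There is also an analogy with universal decoding \cite{ck,fl}, in which a rank design plays the role of a constant composition code. The guarantees there concern error exponents for suitably chosen codes, whereas ours concern coverage for every design.

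\section{The linear model}\label{linear}

Model (\ref{ms}) with Gaussian trajectories is not smooth on the rank scale, so we treat it separately. Standardize the observed values $X_i(t)$ so that $\sum_ix_i(t)=0$ and $\sum_ix_i(t)^2=n$. Given the trajectories, (\ref{ms}) becomes exactly
\begin{equation}\label{lin}
Y_i=b\,x_i(\theta)+e_i ,
\end{equation}
where the $e_i$ are i.i.d.\ with a density $f$ that absorbs the intercept. Thus $w(y\mid x)=f(y-bx)$. Let $\psi_f=-f'/f$ and $I_f=\int\psi_f^2f$. For a fixed constant $K$ and a fixed function $A$, we assume the following.
\begin{itemize}
\item[(C1)] $\sum_ix_i(t)^4\le Kn$ for all $t$, and $\max_i|x_i(s)-x_i(t)|\le K$ whenever $D(s,t)\le R_n$.
\item[(C2)] $1/K\le b\le K$. The density $f$ is positive, $\int y^2f\le K$, $|\psi_f|\le A$ and $\int e^{A^2/K^2}f\le2$. Moreover, $|\psi_f'|\le K$ and $\psi_f'$ is $K$-Lipschitz.
\item[(C3)] $E\max_t\langle e,x(t)-x(\theta)\rangle^2/D(\theta,t)\le K\log(np)$, where $0/0=0$.
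\end{itemize}

\begin{theorem}\label{linthm}
If $\log p=o(n^{3/4})$, there are confidence sets that are fully efficient over all models \textup{(\ref{lin})} satisfying \textup{(C1)--(C3)}.
\end{theorem}

Condition (C1) holds for every bounded design. Condition (C3) holds for every design when the errors are sub-Gaussian. For fBm trajectories, we shall see that both hold with probability tending to one when the errors merely have finite variance. A slope of unknown sign is handled by adjoining the columns $-x(t)$.

\section{Roughness and precision}\label{rough}

We next identify the feature of the trajectories that governs the optimal size. Consider the experiment of observing one normal vector with mean $z(\theta)$ and identity covariance. Up to a rigid motion it is determined by its variogram $\Gamma(s,t)=\|z(s)-z(t)\|^2$. Let $r_G(\Gamma;\alpha)$ be the minimal size of a confidence set of level $1-\alpha$ in this experiment.

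\begin{theorem}\label{vario}
\textup{(a)} If $\Gamma(s,t)\le\Gamma'(s,t)$ for all $s,t$, then $r_G(\Gamma';\alpha)\le r_G(\Gamma;\alpha)$.

\textup{(b)} In model \textup{(\ref{lin})} under \textup{(C2)}, let the sets $N=N_n\subset T$ satisfy
\[
\max_i\max_{s,t\in N}|x_i(s)-x_i(t)|\to0,
\]
and let $\Gamma=b^2I_fD$ on $N$. If $0<\gamma<\min(\alpha,1-\alpha)$ and $0\le\delta_n\to0$, then for all large $n$,
\[
r_G\bigl((1+\gamma)\Gamma;\alpha+\gamma\bigr)\le r_w(N;\alpha,\delta_n)\le r_G\bigl((1-\gamma)\Gamma;\alpha-\gamma\bigr).
\]
\end{theorem}

Part (b) places no restriction on $|N|$. When the local increments are small, the error law therefore matters only through $I_f$, and the design only through its variogram. Part (a) makes precise, for arbitrary designs, the heuristic in \cite{ms} that rougher trajectories are more informative. It is proved by Slepian's interpolation \cite{slepian}; see \cite{bkt} for comparisons of this type for sets of one point.

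Now let $B_H$ be a standard two-sided fBm with $0<H<1$, and put
\[
W(u)=B_H(u)-\tfrac12|u|^{2H},\qquad V_H=\int_{\R}1\{W(u)\ge0\}\,du .
\]
The sojourn time $V_H$ is familiar from extreme value theory \cite{berman}. Let $\kappa_H$ be its $(1-\alpha)$-quantile, and let $z_H$ be the $(1-\alpha)$-quantile of $|\arg\max W|$.

\begin{theorem}\label{fbm}
Consider \textup{(\ref{ms})} with $X$ a standard fBm, independent errors and $\beta>0$. Let $T=\{j/p:1\le j\le p\}$, where $\log p=O(\log n)$ and $p/n^{1/(2H)}\to\infty$. Let $R_n=\log^4n$, and let $\theta\in T$ converge to $\theta_0\in(0,1)$. Suppose that the densities of $\mu'+\varepsilon$, for $\mu'$ near $\mu$, satisfy the conditions on $f$ in \textup{(C2)}.

Then, for large enough $K$, \textup{(C1)--(C3)} hold with probability tending to one. Whenever $\alpha_n\to\alpha$ and $0\le\delta_n\to0$,
\[
(n\beta^2I_f)^{1/(2H)}\;\frac{r_w(N_\theta;\alpha_n,\delta_n)}{p}\ \stackrel{P}{\longrightarrow}\ \kappa_H .
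\]
Moreover, $\kappa_H<2z_H$ for every $H$ and every $\alpha$.
\end{theorem}

For fBm, the upper and lower bounds of Section \ref{optimal} thus agree to first order. The sets of Theorem \ref{linthm} attain the optimal length $\kappa_H(n\beta^2I_f)^{-1/(2H)}$ without using $H$, $\beta$ or $f$. The intervals in \cite{ms} have asymptotic length $2z_H(n\beta^2/\sigma^2)^{-1/(2H)}$, where $\sigma^2=\operatorname{Var}\varepsilon$. The ratio of the two lengths is
\[
\frac{\kappa_H}{2z_H}\,(\sigma^2I_f)^{-1/(2H)}<1 .
\]
The first factor is present even for normal errors. It reflects the advantage of likelihood sets over intervals, which is known in change-point problems \cite{siegmund,em}. The second factor is the classical efficiency of least squares raised to the power $1/(2H)$. That power is five for the value $H\approx0.1$ reported in \cite{ms} for gene expression data.

\section{Concluding remarks}\label{conclude}

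We have shown that a sensitive time point can be located as precisely as if the conditional law of the response were known, without a model for the trajectories. Fractal behavior determines how small the optimal set is, but it plays no part in constructing that set or in justifying it.

The results have limitations. They concern a correctly specified model with a single impact point. Theorem \ref{general} itself is not restricted in this way, but with several impact points (B2) would need further conditions on the design. Efficiency is measured in observations, so for very rough designs the upper and lower bounds on size need not have ratio tending to one. The sets are randomized and need not be intervals. The tuning constants come in part from compactness arguments, and we have neither an efficient algorithm for finding $\hat a$ nor a numerical study. Validity does not depend on that search, since Theorem \ref{general}(a) also applies with $a=0$.

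\section{Proofs}\label{proofs}

We first prove the comparison inequalities and Theorem \ref{general}. We then show how an estimated working model can be treated as nonrandom, and verify the conditions in the two regression models. The letters $C$ and $c$, without an argument, denote positive constants that may change from line to line. They never depend on $n$ or $T$.

\subsection{A one-sided invariance principle}

Fix $\theta$, $a$ and $r<|T|$, and define
\[
\Psi(h)=\chi\bigl(c(a+h)-a_\theta\bigr),\qquad G_h[k]=\sum_tk_t\,\partial_t\Psi(h).
\]
If $h_\theta=0$, then $\Psi(h)=1-\varphi_\theta(a+h)$ is the probability that $\theta$ is omitted. The next lemma says that the higher derivatives of $\Psi$ are controlled by its gradient.

\begin{lemma}\label{deriv}
With $L=18/\varsigma^2$, for all $h,k,l\in\R^T$,
\begin{gather*}
0\le\partial_t\Psi(h+k)\le e^{L\|k\|_\infty}\partial_t\Psi(h),\qquad G_h[1]\le L,\\
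|\Psi''(h)[k,l]|\le L\bigl(G_h[k^2]\,G_h[l^2]\bigr)^{1/2},\qquad
|\Psi'''(h)[k,k,k]|\le L\,G_h[|k|^3].
\end{gather*}
\end{lemma}

\begin{proof}
We have $\chi'\le1/(4\varsigma)$, $|\chi''|\le\chi'/\varsigma$ and $|\chi'''|\le\chi'/\varsigma^2$. Write $c=c(a+h)$, and let $\nu$ be the probability on $T$ proportional to $\chi'(a_t+h_t-c)$. Differentiating (\ref{soft}) gives $\partial_tc=\nu_t$, so that $\partial_t\Psi=\chi'(c-a_\theta)\nu_t$. The derivative of $\log\partial_t\Psi$ in direction $k$ is therefore bounded in absolute value by
\[
\varsigma^{-1}\bigl(|\nu k|+|k_t-\nu k|+\nu|k-\nu k|\bigr)\le\varsigma^{-1}\bigl(|k_t|+4\nu|k|\bigr).
\]
The first three assertions follow by integration and the Cauchy--Schwarz inequality.

For the last one, differentiate along $k$. Then $c'=\nu k$, and with $\bar k=k-\nu k$,
\[
c''\sum\chi'=\sum\chi''\bar k^2,\qquad c'''\sum\chi'=\sum\chi'''\bar k^3-3c''\sum\chi''\bar k .
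\]
Hence $|c''|\le\varsigma^{-1}\nu(k^2)$ and $|c'''|\le14\varsigma^{-2}\nu(|k|^3)$. Substitute these bounds into $\Psi'''=\chi'''(c')^3+3\chi''c'c''+\chi'c'''$.
\end{proof}

Write $\xi\preceq\zeta$ if $E\Psi(h+\xi)\le E\Psi(h+\zeta)$ for every $h\in\R^T$. This relation is transitive and is implied by $\xi\le\zeta$. It is preserved under sums of independent terms, as one sees by replacing the terms one at a time and conditioning on the others. In the next lemma, $C$ and $c$ depend only on $K$ and $\varsigma$.

\begin{lemma}\label{compare}
Let $0\le d\le K$, let $\xi$ and $\zeta$ be $d$-bounded, and let $0<\eta\le c$.
\begin{enumerate}
\item[\textup{(i)}] If $E(\xi-\zeta)^2\le\eta^2d^2$, then $\xi\preceq\zeta+E(\xi-\zeta)+C\eta d^2$.
\item[\textup{(ii)}] Suppose that $E\xi\le-d^2/K$, and let $B$ be an independent Bernoulli$(1-\delta)$ variable. There are $\tau,\lambda\in(0,\frac12]$, depending only on $K,\varsigma,\delta$, such that
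\[
\{B+\tau(1-B)\}\xi+2\lambda d^2\preceq B\xi .
\]
\item[\textup{(iii)}] Suppose that $\xi=Sv$ and $\zeta=S'v$, where $v$ is nonrandom, $d=|v|\le\eta$, and $S,S'$ are scalars with equal first and second moments. Then $\xi\preceq\zeta+C\eta d^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be one plus the sum of the envelopes of $\xi$ and $\zeta$. Its exponential moments of every order are bounded in terms of $K$. By Lemma \ref{deriv}, if $k$ is a random vector with $|k|\le Ad$ and $0\le\lambda\le1$, then
\begin{equation}\label{drift}
c\lambda\,G_h[d^2]\le E\Psi(h+k+\lambda d^2)-E\Psi(h+k)\le C\lambda\,G_h[d^2].
\end{equation}

(i) Put $k_0=\zeta+E(\xi-\zeta)$, $\Delta=\xi-k_0$ and $k_u=k_0+u\Delta$. Then $E\Delta=0$, $E\Delta^2\le\eta^2d^2$, and $|k_u|\le Ad$ for $0\le u\le1$. We have
\[
\Psi(h+\xi)-\Psi(h+k_0)=G_h[\Delta]+\int_0^1\!\!\int_0^1\Psi''(h+yk_u)[k_u,\Delta]\,dy\,du .
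\]
The first term has mean zero. The second is at most $LAe^{LKA}(G_h[d^2]G_h[\Delta^2])^{1/2}$, whose mean is at most $C\eta G_h[d^2]$ by the Cauchy--Schwarz inequality. Apply the lower bound in (\ref{drift}) with $k=k_0$ and with $\lambda$ a large multiple of $\eta$.

(ii) Taylor's formula and Lemma \ref{deriv} give
\[
E\Psi(h+\tau\xi)-\Psi(h)\le(-\tau/K+C\tau^2)\,G_h[d^2].
\]
By the upper bound in (\ref{drift}), the difference between the two expectations to be compared is at most $\{2C\lambda+\delta(-\tau/K+C\tau^2)\}G_h[d^2]$. Choose $\tau$ small, and then $\lambda$ small.

(iii) In the Taylor expansions about $h$, the terms of order at most two have equal means. Each remainder has mean at most $CG_h[d^3]\le C\eta G_h[d^2]$ in absolute value. Apply (\ref{drift}) again.
\end{proof}

\subsection{Proof of Theorem \ref{general}}

The following lemma converts such comparisons into confidence sets.

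\begin{lemma}\label{transfer}
Suppose that an experiment with positive densities $p_t$, $t\in T$, admits a confidence set of level $1-\alpha$ with at most $r$ points. Let $\Lambda_\theta$ be the vector $(\log(p_t/p_\theta))_t$ under $p_\theta$. Let $Z_\theta$ be random vectors such that
\[
E\varphi_\theta(a+Z_\theta)\ge E\varphi_\theta(a+\Lambda_\theta)-\varsigma\qquad\text{for all }\theta\text{ and }a .
\]
Then there is a single $a$ with $E\varphi_\theta(a+Z_\theta)\ge1-\alpha-3\varsigma$ for all $\theta$.
\end{lemma}

\begin{proof}
We may assume that $r<|T|$. Let $y$ be a positive vector, and put $\varphi=\varphi(\log y)$, $c=c(\log y)$ and $z_t=\log y_t-c$. If $0\le\tilde\varphi\le1$ and $\sum\tilde\varphi_t\le r$, then
\[
\sum_ty_t(\tilde\varphi_t-\varphi_t)\le\sum_t(y_t-e^c)(\tilde\varphi_t-\varphi_t)
\le\sum_ty_t|1-e^{-z_t}|\chi(-|z_t|)\le\varsigma\sum_ty_t ,
\]
because $|z|e^{|z|-|z|/\varsigma}\le\varsigma$.

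For a probability $\nu$ on $T$, let $\bar\nu=(1-\varsigma)\nu+\varsigma/|T|$ and $\pi_\theta(\nu)=E\varphi_\theta(\log\bar\nu+Z_\theta)$. Take $y_t=\bar\nu_tp_t$ above, let $\tilde\varphi$ be the inclusion probabilities of the given set, and integrate over the sample space. This gives
\[
\sum_\theta\bar\nu_\theta E\varphi_\theta(\log\bar\nu+\Lambda_\theta)\ge1-\alpha-\varsigma,
\]
and hence $\sum_\theta\nu_\theta\pi_\theta(\nu)\ge1-\alpha-3\varsigma$ for every $\nu$. The $\pi_\theta$ are continuous. By Kakutani's theorem, some $\nu$ minimizes $\nu'\mapsto\sum\nu'_\theta\pi_\theta(\nu)$ over all probabilities $\nu'$. For this $\nu$ we have $\min_\theta\pi_\theta(\nu)=\sum\nu_\theta\pi_\theta(\nu)$.
\end{proof}

Take $\tau$ and $\lambda$ from Lemma \ref{compare}(ii), and take $\eta\le c$ with $(C+1)\eta\le\lambda$ and $L\eta\le\varsigma$. The $\omega_i$ lie in $[0,1]$, have a common mean and are independent of the responses. Summing Lemma \ref{compare}(i) over $i$ and using (B2) therefore gives
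\[
\sum\omega_i\hat\ell_i\preceq\sum\omega_i\ell_i^*+\lambda D+\eta .
\]
Adding the constant vector $\eta$ changes $\Psi$ by at most $L\eta\le\varsigma$. This proves (a).

In the same way, and then by Lemma \ref{compare}(ii),
\[
\sum\omega_i\ell_i^*+\lambda D\ \preceq\ \sum\omega_i\ell_i+2\lambda D+\eta\ \preceq\ \sum B_i\ell_i+\eta .
\]
Now $\sum B_i\ell_i$ is the log-likelihood ratio of the experiment in which responses are deleted with probability $\delta$. Apply Lemma \ref{transfer} at level $1-\alpha+\delta$, with $r=r_w(T;\alpha-\delta,\delta)$ and $Z_\theta=\sum\omega_i\ell_i^*+\lambda D$. Since $3\varsigma=\delta$, this $r$ is feasible in step (iii), which proves (b). \qed

\subsection{Estimating the working model}

Sample splitting would destroy the cancellation needed for (B2). Instead, we randomize the preliminary estimates so that, with high probability, they do not depend on the responses at all. The rounding below is a variant of Le Cam's discretization that is used in work on replicable algorithms \cite{ilps}. The random partition is that of Miller, Peng and Xu \cite{mpx}.

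Call $T_0\subset T$ \emph{local} if $D\le R_n$ on $T_0\times T_0$. From now on, $u_i=x_i(t)-x_i(\theta)$ and $d_i=|u_i|$, unless stated otherwise. Stochastic orders are uniform over the family of models.

\begin{lemma}\label{pilot}
Fully efficient confidence sets exist under the following conditions.
\begin{enumerate}
\item[\textup{(i)}] Some estimator $\tilde\theta$ satisfies $D(\theta,\tilde\theta)=O_P(\log(np))$.
\item[\textup{(ii)}] Condition \textup{(B1)} holds on local sets, with a fixed constant, for all $w$ and $q$ in the class.
\item[\textup{(iii)}] For every $\eta>0$ there are $J$, $\rho>0$, maps $M=M_n$ from the class into $\R^J$, and statistics $\hat M=M(w)+o_P(1)$, such that $\|M(q)-M(w)\|_\infty\le\rho$ implies \textup{(B2)} on local sets.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\delta$, and take $\eta$ from Theorem \ref{general}. Let $E_s$, $s\in T$, be independent exponential variables with mean $m_n=R_n^{1/2}/\{2\log(np)\}$. Partition $T$ into cells by assigning each $t$ to the $s$ that maximizes $E_s-D(s,t)^{1/2}$. Comparison with $s=t$ shows that the maximizer satisfies $D(s,t)^{1/2}\le E_s$. With probability at least $1-1/n$ we have $\max_sE_s\le R_n^{1/2}/2$, and then all cells are local.

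For $y\ge0$ and all real $v$, $P\{E_s>v+y\}\ge e^{-y/m_n}P\{E_s>v\}$. Condition on the other variables and sum over $s$. It follows that the gap between the two largest values of $E_s-D(s,\theta)^{1/2}$ exceeds $y$ with probability at least $e^{-y/m_n}$. If the gap exceeds $2D(\theta,\tilde\theta)^{1/2}$, then $\theta$ and $\tilde\theta$ lie in the same cell. By (i) and the choice of $R_n$, this has probability tending to one.

Next, partition $\R^J$ into cubes of side $\rho/3$ with a uniform random shift. Fix a sequence in the class whose images are dense in the range of $M$. Let $q$ be its first member for which $M(q)$ is within $\rho/2$, in the maximum norm, of the center of the cube containing $\hat M$. If there is none, take the first member of the sequence. With probability tending to one, $\hat M$ and $M(w)$ lie in the same cube.

Run the procedure of Section \ref{boot} on the cell of $\tilde\theta$ with working model $q$. With probability tending to one, the output is the same as if $\theta$ and $M(w)$ had been used in place of $\tilde\theta$ and $\hat M$. In that version, the cell and the working model are nonrandom given the $E_s$ and the shift, and $\|M(q)-M(w)\|_\infty\le\rho$. If the cell is local, it is contained in $N_\theta$ and Theorem \ref{general} applies. The coverage is therefore at least $1-\alpha-\delta-o(1)$, and the size is at most $r_w(N_\theta;\alpha-\delta,\delta)$ with probability tending to one. These statements are uniform for each $\delta$, so we may let $\delta=\delta_n\to0$ sufficiently slowly.
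\end{proof}

\subsection{Proof of Theorem \ref{main}}

We verify the conditions of Lemma \ref{pilot}. Write $x_i=x_i(\theta)$. Let $\kappa$ be a Lipschitz function on $[0,1]$ with antiderivative $\mathcal K$. In a rank design $\sum_i\mathcal K(x_i+u_i)=\sum_i\mathcal K(x_i)$, and so
\begin{equation}\label{balance}
\sum_i\kappa(x_i)u_i=-\sum_iu_i^2\int_0^1(1-v)\kappa'(x_i+vu_i)\,dv .
\end{equation}

Let $\tilde\theta$ maximize $\sum_ig(Y_i)x_i(t)$. By (A3) and (\ref{balance}), the mean of $\sum g(Y_i)u_i$ is at most $-D(\theta,t)/(2K)$. By Hoeffding's inequality, with probability at least $1-1/n$ this sum exceeds its mean by at most $\{D(\theta,t)\log(np)\}^{1/2}$, simultaneously for all $t$. This gives (i).

The envelopes in (B1) come from (A1). By (A3), the total variation distance between $w(\cdot\mid x_i)$ and $w(\cdot\mid x_i+u_i)$ is at least $|u_i|/K$. Pinsker's inequality then gives (ii).

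For (iii), let $\phi_1,\phi_2,\dots$ be bounded Lipschitz functions that determine probability measures on $[0,1]\times\R^k$. For $j\le J$, put
\[
M_j(w)=\int_0^1\!\!\int\phi_j(x,y)w(y\mid x)\,m(dy)\,dx,\qquad
\hat M_j=\frac1n\sum_i\phi_j\bigl(x_i(\tilde\theta),Y_i\bigr).
\]
Replacing $\tilde\theta$ by $\theta$ changes $\hat M_j$ by $O_P(\{\log(np)/n\}^{1/2})=o_P(1)$. The resulting average has variance $O(1/n)$, and its mean is a Riemann sum of a uniformly Lipschitz function. Thus $\hat M=M(w)+o_P(1)$.

Suppose that no $J$ and $\rho$ work for some $\eta$. Then (B2) fails along a sequence of pairs $(w,q)$ with $M_j(w)-M_j(q)\to0$ for each $j$. By (A2), we may assume that $w$ and $q$ converge. By Scheff\'e's lemma and (A1), they converge in total variation, uniformly in $x$. The limits have the same moments $M_j$, so they agree for $m$-almost every $y$ and all $x$. In particular, $Y_i$ and $Y_i^*$ can be coupled so as to agree with probability $1-o(1)$, uniformly in $i$. Now expand
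\[
\hat\ell_i=u_i\,\dot l_q(x_i,Y_i)+u_i^2\int_0^1(1-v)\,\ddot l_q(x_i+vu_i,Y_i)\,dv,
\]
and expand $\ell_i$ and $\ell_i^*$ in the same way. Corresponding coefficients of $u_i$ and $u_i^2$ differ by $o_P(1)$, uniformly in $x_i$ and $u_i$. By (A1), they differ by $o(1)$ in $L^2$. This gives the first inequality of (B2), and shows that the quadratic terms contribute $o(1)D$ to the second.

The linear terms of $\ell_i$ and $\ell_i^*$ have mean zero. That of $\hat\ell_i$ has mean $\kappa(x_i)u_i$, where
\[
\kappa(x)=\int\dot l_q\,w\,dm,\qquad\kappa'(x)=\int(\ddot l_q+\dot l_q\dot l_w)\,w\,dm .
\]
Differentiation under the integral is justified by (A1). The last expression vanishes when $q=w$, so $\|\kappa'\|_\infty\to0$. By (\ref{balance}), the linear terms also contribute $o(1)D$. Hence (B2) holds eventually, which is a contradiction. This proves the first part of the theorem.

For the second part, condition on the trajectories and put $z_i=F(X_i(\theta))$. Then $z_i-x_i=n^{-1/2}Q_n(x_i)$, where $Q_n$ is the interpolated uniform quantile process. Its law does not depend on that of $X$, and it is tight in $C[0,1]$. The mean of $\sum g(Y_i)u_i$ changes by at most $O_P(1)D^{1/2}$, uniformly in $t$. The properties of $\tilde\theta$ and $\hat M$ therefore persist. The bound on the size depends only on the cell, $q$ and $w$, so it is unaffected.

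For coverage, we check (B2) for $\hat\ell_i-\ell_i^*$ when $Y_i\sim w(\cdot\mid z_i)$, having chosen $J$ and $\rho$ for $\eta/2$. Since $\max_i|z_i-x_i|=o_P(1)$, only the mean of the linear term needs attention. By Taylor's formula in $z_i$, it acquires the additional term
\[
\sum_iu_i\bigl\{n^{-1/2}\mathcal I(x_i)Q_n(x_i)+O(\|Q_n\|_\infty^2/n)\bigr\},\qquad
\mathcal I(x)=\int\dot l_q\dot l_w\,w\,dm .
\]
The function $\mathcal I$ is uniformly bounded and Lipschitz. By tightness, for each $\gamma>0$ there is $C_\gamma$ such that the following holds with probability at least $1-\gamma$: $\|Q_n\|_\infty^2\le C_\gamma$, and $\mathcal IQ_n$ is uniformly within $\gamma$ of a $C_\gamma$-Lipschitz function. Use (\ref{balance}) for that function and $\sum|u_i|\le(nD)^{1/2}$ for the rest. The additional term is then at most
\[
C_\gamma n^{-1/2}D+(\gamma+CC_\gamma n^{-1/2})D^{1/2}
\]
in absolute value. For small $\gamma$ and large $n$ this is at most $\eta(1+D)/4$, so Theorem \ref{general}(a) applies. \qed

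\subsection{Proof of Theorem \ref{sharp}}

For $y=\pm1$ and $0<b\le1$, let $w_b(y\mid x)=(1+by\bar x)/2$, where $\bar x=x-\frac12$. Take $b_1^2=\min(c,1)$, with $c$ as in the theorem, and $b_0^2=b_1^2/2000$. Suppose that $C_n$ is fully efficient for $\{w_{b_0},w_{b_1}\}$, with sequence $\delta_n$. Choose $p=\lfloor e^{cn}\rfloor$ columns as independent uniform permutations.

Let $P_0$ be the uniform law on $\{\pm1\}^n$, and let $L_{t,b}=\prod_i\{1+bY_i\bar x_i(t)\}$ be the likelihood with respect to $P_0$. Then $E_0L_{t,b}^2\le e^{nb^2/4}$. Let $\bar L_b$ be the average of $L_{t,b}$ over permutations. For $b\le b_1$, the mean over designs of $E_0(p^{-1}\sum_tL_{t,b}-\bar L_b)^2$ is at most $e^{nb^2/4}/p\to0$. The law $\bar L_b\,dP_0$ is exchangeable. Under it, $\sum Y_i$ is distributed as a sum of independent signs, with mean zero and variance $n\{1-b^2/12+o(1)\}$. By the local limit theorem, the laws for $b_0$ and $b_1$ are mutually contiguous.

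With $B_i$ indicating the responses that are not deleted, consider the set
\[
\mathcal S=\Bigl\{t:\sum_iB_iY_i\bar x_i(t)\ge nb_1/24\Bigr\}.
\]
Under $w_{b_1}$, Chebyshev's inequality shows that it contains $\theta$ with probability tending to one, uniformly in $\theta$ and the design. For $t\ne\theta$, given the $B_iY_i$, the sum is a difference of two sums sampled without replacement. By Hoeffding's inequality, $t\in\mathcal S$ with probability at most $2e^{-nb_1^2/1152}$. For large $n$, the mean over designs of $E_\theta|\mathcal S|$ is thus at most $pe^{-nb_0^2}$.

Delete the columns for which $E_\theta|\mathcal S|>npe^{-nb_0^2}$. Their expected fraction is at most $1/n$. We can therefore fix designs with $p'\sim p$ columns that have two properties. First, the mixtures over $\theta$ are within $o(1)$ of $\bar L_b\,dP_0$ in total variation, for both values of $b$. Second, by Markov's inequality,
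\[
r_{w_{b_1}}(T;\alpha-\delta_n,\delta_n)\le r:=n^2pe^{-nb_0^2}.
\]

By full efficiency, $P\{|C_n|>r\}\to0$ under the mixture for $b_1$. By contiguity, the same is true for $b_0$. The Cauchy--Schwarz inequality now bounds the average coverage under $w_{b_0}$ by
\[
o(1)+\frac1{p'}\sum_\theta E_0\bigl[L_{\theta,b_0}1\{\theta\in C_n,\ |C_n|\le r\}\bigr]
\le o(1)+\bigl(e^{nb_0^2/4}r/p'\bigr)^{1/2}\to0 .
\]
This contradicts (\ref{eff}). \qed

\subsection{Proof of Theorem \ref{linthm}}

We again use Lemma \ref{pilot}, with $x_i=x_i(\theta)$. Standardization gives
\begin{equation}\label{stand}
\sum_iu_i=0,\qquad\sum_ix_iu_i=-D/2 .
\end{equation}
Let $\tilde\theta$ maximize $\langle Y,x(t)\rangle$, and let $n\tilde b$ be the maximum. Then $bD(\theta,\tilde\theta)/2\le\langle e,x(\tilde\theta)-x(\theta)\rangle$, so (C3) gives (i). It also gives
\[
\tilde b-b=O_P\bigl(n^{-1/2}+n^{-1}\log(np)\bigr)=o_P(n^{-1/4}).
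\]
Let $\phi_j$ be bounded Lipschitz functions that determine laws on $\R$. Let $M(w)$ consist of $n^{1/4}b$ and the integrals $\int\phi_jf$ for $j<J$. Estimate these by $n^{1/4}\tilde b$ and $n^{-1}\sum_i\phi_j(Y_i-\tilde bx_i(\tilde\theta))$. Since $\|\tilde bx(\tilde\theta)-bx(\theta)\|^2=o_P(n)$, we have $\hat M=M(w)+o_P(1)$.

Let the working model have slope $b'$ and error density $f_1$, and put $v_i=(b-b')x_i$. In the proof of Lemma \ref{pilot}, condition (ii) is used only when $\|M(q)-M(w)\|_\infty\le\rho$, and we may take $\rho\le1$. Then $|b-b'|\le\rho n^{-1/4}$, so $|v_i|\le\rho K^{1/4}$ by (C1). Taylor's formula gives
\begin{equation}\label{expand}
\log\frac{f_1(e-b'u)}{f_1(e)}=b'u\,\psi_{f_1}(e)-(b'u)^2\int_0^1(1-y)\,\psi_{f_1}'(e-yb'u)\,dy .
\end{equation}
With $u=u_i$, this is $\hat\ell_i$ when $e=e_i+v_i$, and $\ell_i^*$ when $e=e_i^*\sim f_1$. It is $\ell_i$ when $(b',f_1,e)=(b,f,e_i)$. On local sets $|u_i|\le K$, so (C2) supplies the envelopes in (B1). Two laws with bounded second moments whose means differ by $bu_i$ have squared Hellinger distance at least $cu_i^2$. Hence $E\ell_i\le-cu_i^2$, and (B1) holds with a constant that does not depend on $\rho$ or $J$.

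By the Arzel\`a--Ascoli theorem and tightness, the densities in (C2) form a compact class under locally uniform $C^2$ convergence of $\log f$. Argue by contradiction as before, with $J\to\infty$ and $\rho\to0$. We may assume that $f$ and $f_1$ have the same limit, and $\max_i|v_i|\to0$. Couple $e_i$ and $e_i^*$ maximally. Corresponding coefficients in (\ref{expand}) then differ by $o(1)$ in $L^2$, uniformly in $i$ and $|u|\le K$.

It remains to bound the mean of the linear terms of the $\hat\ell_i$. The function $\kappa(v)=b'E\psi_{f_1}(e_i+v)$ has a bounded Lipschitz derivative. By (\ref{stand}), (C1) and the Cauchy--Schwarz inequality,
\[
\Bigl|\sum_i\kappa(v_i)u_i\Bigr|\le C|b-b'|D+C(b-b')^2\sum_ix_i^2|u_i|\le C\rho D+C\rho^2D^{1/2}.
\]
This is $o(1)(1+D)$, which establishes (iii). \qed

\subsection{Proof of Theorem \ref{vario}}

(a) The coverage vectors attainable with at most $r$ points form a convex set, which is compact by weak compactness of the inclusion probabilities. By the minimax theorem, it suffices to compare the largest average coverage under each strictly positive prior $\nu$. This equals $E\,\Phi(Z)$, where $\Phi(z)$ is the sum of the $r$ largest numbers $e^{z_t}$, and $Z$ is normal with covariance $\Sigma_{st}=\langle z(s),z(t)\rangle$ and means $\log\nu_t-\Sigma_{tt}/2$. The representation
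\[
\Phi(z)=\int_0^\infty\min\bigl(r,\#\{t:e^{z_t}>v\}\bigr)\,dv
\]
shows that $\Phi$ is submodular. Also, $\Phi(z+y)=e^y\Phi(z)$ for constants $y$. Convolution with a normal density preserves both properties and makes $\Phi$ smooth, with derivatives of at most exponential growth. After smoothing, $\partial_{st}\Phi\le0$ for $s\ne t$, and $\sum_t\partial_{st}\Phi=\partial_s\Phi$.

Interpolate linearly between the two covariance matrices. Gaussian integration by parts shows that the derivative of $E\Phi(Z)$ is
\[
\frac12\sum_{s,t}\dot\Sigma_{st}E\partial_{st}\Phi-\frac12\sum_s\dot\Sigma_{ss}E\partial_s\Phi
=-\frac14\sum_{s\ne t}\{\Gamma'(s,t)-\Gamma(s,t)\}E\partial_{st}\Phi\ge0 .
\]
Now let the smoothing tend to zero.

(b) Take $\varsigma=\gamma/3$ and fix $\theta\in N$. Integration by parts gives $E\psi_f(e_i)=0$ and $E\psi_f'(e_i)=I_f$. Together with the Cram\'er--Rao inequality, this gives $1/K\le I_f\le K$. Put $S_i=\psi_f(e_i)/I_f^{1/2}$, $v_i=bI_f^{1/2}u_i$ and $d_i=|v_i|$, so that $\Gamma=\sum v_i^2$. Let the $B_i$ be Bernoulli$(1-\delta_n)$, and put $\Lambda=\sum B_i\ell_i$.

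By (\ref{expand}), the vector $B_i\ell_i-(S_iv_i-v_i^2/2)$ has mean and second moment $o(1)v_i^2$, uniformly. Let $Z=\sum Z_iv_i$, with the $Z_i$ independent standard normal. For any fixed $\tau\in(0,1]$, parts (i) and (iii) of Lemma \ref{compare} give, uniformly in $\theta$, $a$ and $r$,
\[
\tau\Lambda\preceq\tau(Z-\Gamma/2)+o(1)(1+\Gamma),\qquad
Z-\Gamma/2\preceq\Lambda+o(1)(1+\Gamma).
\]

Take $\tau^2=1-\gamma$. For large $n$, the first relation implies $\tau\Lambda\preceq\tau Z-\tau^2\Gamma/2+o(1)$. Here $\tau Z-\tau^2\Gamma/2$ is the log-likelihood ratio of the normal experiment with variogram $(1-\gamma)\Gamma$. By Lemma \ref{transfer}, some set based on $\tau$ times the log-likelihood of the regression model has level $1-\alpha$ and size $r_G((1-\gamma)\Gamma;\alpha-\gamma)$. This is the upper bound.

The second relation implies $Z-(1+\gamma)^{1/2}\Gamma/2\preceq\Lambda+o(1)$. The left side is $(1+\gamma)^{-1/2}$ times the log-likelihood ratio of the normal experiment with variogram $(1+\gamma)\Gamma$. Lemma \ref{transfer} now gives the lower bound. \qed

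\subsection{Proof of Theorem \ref{fbm}}

\emph{The design.} The law of the standardized array is invariant under rotations of the hyperplane orthogonal to $(1,\dots,1)$. Thus $x(t)$ and $x(t)-x(s)$ have uniformly distributed directions in that hyperplane. Use concentration on the sphere and a union bound over polynomially many pairs. With probability tending to one, for all $s$ and $t$,
\[
\sum_ix_i(t)^4\le Cn,\qquad\max_i|x_i(s)-x_i(t)|^2\le CD(s,t)\,n^{-1}\log n .
\]
This gives (C1) and the hypothesis of Theorem \ref{vario}(b) for $N_\theta$. Given $e$, the maximum in (C3) is at most $\|e\|^2$, and it exceeds $C\|e\|^2n^{-1}\log n$ with probability at most $n^{-2}$. The excess has mean $O(1/n)$, so (C3) holds with probability tending to one. Since $b\to\beta\theta_0^H$ and the sample mean of $X(\theta)$ tends to zero in probability, the same is true of (C2).

Let $\varrho$ and $\hat\varrho$ be the population and sample correlations of $X(s)$ and $X(t)$, so that $D=2n(1-\hat\varrho)$. We use the classical representation
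\[
\frac{\hat\varrho}{(1-\hat\varrho^2)^{1/2}}\ \stackrel{d}{=}\ \frac{\varrho(1-\varrho^2)^{-1/2}U_{n-1}+Z}{U_{n-2}},
\]
where $Z$ is standard normal and $U_k^2$ is chi-squared with $k$ degrees of freedom. With another union bound, it gives $(1-\hat\varrho)/(1-\varrho)\to1$ in probability, uniformly over $s\ne t$. Moreover,
\[
2(1-\varrho)=\bigl\{|s-t|^{2H}-(s^H-t^H)^2\bigr\}/(st)^H .
\]
Put $h_n=(n\beta^2I_f)^{-1/(2H)}$. With probability tending to one, $N_\theta$ lies in a shrinking neighborhood of $\theta_0$, and it contains all grid points in an interval whose length divided by $h_n$ diverges. Since $H<1$,
\[
b^2I_fD(s,t)=\{1+o_P(1)\}\,|(s-t)/h_n|^{2H}\qquad\text{uniformly on }N_\theta .
\]

\emph{The limit process.} Let $\Pi$ be the probability on $\R$ with density proportional to $e^W$. Let $\mathcal S(W)$ be a measurable random set that moves with translations of $W$ and is unchanged when a constant is added to $W$. We claim that
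\begin{equation}\label{shift}
P\{0\in\mathcal S(W)\}=E\,\Pi(\mathcal S(W)).
\end{equation}
The argument is the change of measure used by Dieker and Yakir \cite{dy}. By the Cameron--Martin formula and stationarity of increments, $E[e^{W(u)}\Phi(W)]=E\Phi(W(\cdot-u))$ for nonnegative functionals $\Phi$ that ignore additive constants. Take $\Phi(W)=1\{u\in\mathcal S(W)\}e^{W(0)}/\int e^W$ and integrate over $u$.

Almost surely, all level sets of $W$ are Lebesgue null, because $P\{W(u)=W(v)\}=0$ for $u\ne v$. Hence
\[
\mathcal S_y=\bigl\{u:\operatorname{Leb}\{W\ge W(u)\}\le y\bigr\}
\]
has measure $y$. Up to null sets, it is the unique maximizer of $\Pi$ among sets of that measure. By (\ref{shift}), $P\{V_H\le y\}=E\Pi(\mathcal S_y)$, which is continuous and strictly increasing in $y\ge0$. In particular, $\kappa_H$ is continuous in $\alpha$.

\emph{The optimal size.} Multiplying the variogram $|(s-t)/h_n|^{2H}$ by a constant amounts to rescaling $h_n$. By both parts of Theorem \ref{vario} and the continuity of $\kappa_H$, it suffices to consider the normal experiment with variogram $|s-t|^{2H}$. Its parameter set is a subset of a lattice of mesh $\epsilon_n=1/(ph_n)\to0$, and contains a lattice interval of diverging length. We must show that $\epsilon_nr_G\to\kappa_H$.

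Under $\theta$, the log-likelihood ratio is distributed as $W(\cdot-\theta)$. The $r$ points of highest likelihood include $\theta$ exactly when $\#\{t:W(t-\theta)\ge0\}\le r$. The indicator of $\{W\ge0\}$ is almost surely Riemann integrable on compact intervals, and $P\{W(u)\ge0\}\le e^{-|u|^{2H}/8}$. Therefore
\[
\epsilon_n\#\{u\in\epsilon_n\mathbb Z:W(u)\ge0\}\to V_H\qquad\text{in }L^1,
\]
and the same holds if $u$ is restricted to intervals increasing to $\R$.

If $y>\kappa_H$, the $\lfloor y/\epsilon_n\rfloor$ points of highest likelihood thus eventually have coverage at least $1-\alpha$ at every $\theta$. Conversely, restrict the parameter to the lattice interval. There the same rule maximizes the average coverage under the uniform prior, and that average tends to $P\{V_H\le y\}$. This is less than $1-\alpha$ when $y<\kappa_H$. The stated limit follows.

\emph{Strict inequality.} Let $I$ be the interval of length $2z_H$ centered at $\arg\max W$. By (\ref{shift}), the law of $|\arg\max W|$ is continuous and $E\Pi(I)=1-\alpha$. So $\kappa_H<2z_H$ unless, almost surely, $\mathcal S_{2z_H}$ is an interval up to a null set.

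Suppose that it is. Let $k\ge0$ be smooth and vanish near zero, with compact support of measure less than $2z_H$. Choose it to equal one on two intervals that are more than $2z_H$ apart. Such a function lies in the Cameron--Martin space of $B_H$. The set $\mathcal S_{2z_H}$ formed from $W+jk$ is then almost surely an interval of length $2z_H$, up to a null set, for every integer $j$. For large $j$, however, $W+jk$ exceeds $\sup W$ on both intervals and nowhere outside the support of $k$. The set then contains both intervals, which is a contradiction. \qed

\end{document}
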